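# The variation-norm Carleson theorem along the primes: the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $r$-variational Carleson operator along the primes is bounded on $\ell^p(\mathbb Z)$ if and only if $r>2$ and $r'<p<\infty$. We also determine its exact range of sparse bounds, which gives weighted estimates. The proof applies to a general class of arithmetic weights. As an application, we prove a return times theorem for the Hilbert series along the primes.

## 1. Results

Write $e(t)=e^{2\pi it}$ and identify functions on $\mathbb T$ with 1-periodic functions. For a map $F$ from an interval $J$ to a normed space, put
$$V^r(F;J)=\sup_{t_0<\dots<t_K\text{ in }J}\Big(\sum_i\|F(t_i)-F(t_{i-1})\|^r\Big)^{1/r},\qquad V^r(F)=V^r(F;[0,1]).$$
Functions $f,g$ on $\mathbb Z$ are always finitely supported. For $w:\mathbb Z\to\mathbb C$ define
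$$C_wf(x,\lambda)=\sum_{n\ne0}f(x-n)w(n)\frac{e(n\lambda)}n,\qquad \mathcal V_w^rf(x)=V^r\big(C_wf(x,\cdot)\big).$$
We write $\mathcal V^r_1$ when $w\equiv1$, and $\mathcal V^r_{\mathbb P}$ when $w(n)=\Lambda(|n|)$.

### Previous results

Oberlin, Seeger, Tao, Thiele and Wright [OSTTW] proved that the real-line analogue of $\mathcal V_1^r$ is bounded on $L^p$ exactly when $r>2$ and $r'<p<\infty$. They also proved restricted weak type at $p=r'$. Di Plinio, Do and Uraltsev [DDU] proved sparse bounds for that operator.

For the primes, the best result I know is that of Fragkos, Krause, Miheisi and Sun [FKMS]. For $r>2$ they bound $\mathcal V^r_{\mathbb P}$ on $\ell^p$ when $\mathbf c(r)<p<\mathbf C(r)$, for certain exponents $r'<\mathbf c(r)<2<\mathbf C(r)$. The interval given by their proof tends to $(1,\infty)$ as $r\to\infty$ and shrinks to $\{2\}$ as $r\downarrow2$.

They also bound the maximal operator $\mathcal C_{\mathbb P}f=\sup_\lambda|C_{\Lambda(|\cdot|)}f(\cdot,\lambda)|$ for $1<p<\infty$. Although it is not stated there, interpolating their two theorems in both $p$ and $r$ gives $r'<p<r$. It does not reach $p\ge r$.

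### New results

**Theorem A.** *Let $1\le r<\infty$ and $1\le p\le\infty$. Then $\mathcal V^r_{\mathbb P}$ is bounded on $\ell^p(\mathbb Z)$ if and only if $r>2$ and $r'<p<\infty$. For $r>2$, restricted weak type fails at $p=r'$.*

For a finite interval $I\subset\mathbb Z$, let $3I$ be its concentric triple, and set
$$\langle f\rangle_{I,p}=\Big(\frac1{|I|}\sum_I|f|^p\Big)^{1/p},\quad M_pf(x)=\sup_{I\ni x}\langle f\rangle_{I,p},\quad \mathcal B_{p,q}(f,g)=\sum_x\sup_{I\ni x}\langle f\rangle_{I,p}\langle g\rangle_{I,q}.$$
The form $\mathcal B_{p,q}$ is a standard equivalent of the supremum of the $(p,q)$ sparse forms. For nonzero $f,g$ it is finite only if $1/p+1/q>1$.

**Theorem B.** *Let $2<r<\infty$, and let $1\le p,q<\infty$ with $1/p+1/q>1$. The sparse bound*
$$\sum_x|g(x)|\,\mathcal V^r_{\mathbb P}f(x)\lesssim\mathcal B_{p,q}(f,g)\tag{1}$$
*holds if and only if $p>r'$ and $q>1$.*

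*Consequently, for every $r'<p<\infty$ and every Muckenhoupt weight $\omega\in A_{p/r'}$, the operator $\mathcal V^r_{\mathbb P}$ is bounded on $\ell^p(\omega)$. So is its supremum over the truncations $|n|\le N$. Also, $\mathcal C_{\mathbb P}$ is bounded on $\ell^p(\omega)$ for all $1<p<\infty$ and $\omega\in A_p$.*

The positive results hold for general weights. Let $\mathcal F_Q\subset\mathbb T$ be the set of fractions with denominator at most $Q$. Put $\Delta_hu(n)=u(n)\overline{u(n+h)}$. The unnormalized Gowers norm is given by $\|u\|_{U^3}^8=\sum_h\|\widehat{\Delta_hu}\|_{L^4(\mathbb T)}^4$.

Call $w$ **regular** if there are a function $c:\mathbb Q/\mathbb Z\to\mathbb C$ and a nondecreasing sequence $(R_k)_{k\ge1}$ of powers of two, with $\log R_k=o(k)$, such that, with
$$u_k(n)=\Big(w(n)-\sum_{\theta\in\mathcal F_{R_k}}c(\theta)e(\theta n)\Big)1_{0<|n|\le2^k},$$
the following hold:

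- **(H1)** $|c(a/q)|\lesssim_\epsilon q^{\epsilon-1}$ for reduced $a/q$ and every $\epsilon>0$.
- **(H2)** $\|u_k\|_{U^3}\lesssim_A2^{k/2}k^{-A}$ for every $A$.
- **(H3)** $\langle u_k\rangle_{[-2^k,2^k],t}\lesssim_tk^{O_t(1)}$ for every $t<\infty$.

**Theorem C.** *If $w$ is regular, then (1) holds for $\mathcal V_w^r$ whenever $r>2$, $p>r'$ and $q>1$. The weight $\Lambda(|n|)$ is regular.*

This is a sufficient condition of the kind sought in [FKMS, Problem 1]. It needs neither square-free denominators nor Ramanujan sums. The counterexample in [FKMS, Appendix A] is excluded because the same $c$ must serve on both half-lines.

The last theorem establishes the convergence proposed in [FKMS, Problem 3].

**Theorem D.** *Let $T_1$ be an invertible measure-preserving map of a probability space $X$, and let $f\in L^p(X)$ with $p>4/3$. For almost every $x$ the following holds. For every invertible probability-preserving system $(Y,T_2)$ and every $g\in L^2(Y)$, the limit*
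$$\lim_{N\to\infty}\sum_{0<|n|\le N}\frac{\Lambda(|n|)}n f(T_1^nx)\,g(T_2^ny)$$
*exists for almost every $y$.*

Without the weight $\Lambda$, this is due to Demeter, Lacey, Tao and Thiele [DLTT], for all $p>1$. We do not treat $1<p\le4/3$.

### Inputs and method

Besides classical inequalities, the upper bounds use two results.

**Input I** ([DDU], main theorem). Let $\mathcal W^s\varphi(y)$ be the $s$-variation over $\mathbb R$ of $\xi\mapsto\int_{-\infty}^\xi\hat\varphi(\eta)e(y\eta)\,d\eta$. Let $2<s<\infty$, $p>s'$ and $\varphi,\psi\in C_c^\infty(\mathbb R)$. There is a sparse family $\mathcal S$ of real intervals with
$$\Big|\int\psi\,\mathcal W^s\varphi\Big|\lesssim_{s,p}\sum_{J\in\mathcal S}|J|\langle\varphi\rangle_{J,p}\langle\psi\rangle_{J,1}\lesssim\int\sup_{J\ni y}\langle\varphi\rangle_{J,p}\langle\psi\rangle_{J,1}\,dy.$$
Here sparse means that the intervals contain disjoint subsets of proportional measure, which gives the second inequality.

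**Input II** ([F+, Proposition 3.1], building on Leng [L]). Let $R$ be the largest power of two not exceeding $\exp((\log N)^{1/10})$. Let $c(a/q)=\mu(q)/\phi(q)$ for reduced $a/q$. Then, for every $A$,
$$\Big\|\Big(\Lambda-\sum_{\theta\in\mathcal F_R}c(\theta)e(\theta\,\cdot)\Big)1_{[1,N]}\Big\|_{U^3}\lesssim_AN^{1/2}(\log N)^{-A}.$$

Input II is also used in [FKMS]. We do not assume any result of [FKMS] itself.

The main new step is Proposition 4, an inequality for a single function on $\mathbb T$. Averaging its translates by Farey fractions, with phases $e(\theta h)$, gains a power of $Q$ for typical $h$, at the price of an arbitrarily small increase in the variation exponent. This controls each major-arc piece locally by the unweighted operator, at all scales at once.

Averaging over spatial translates goes back to Bourgain's multi-frequency lemma [B] and is also used in [FKMS]. The minor-arc argument follows [F+, FKMS].

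Implicit constants may depend on the exponents and on $w$.

## 2. Variation norms

Put $\|F\|_{r;J}=\sup_J\|F\|+V^r(F;J)$. This is subadditive over adjacent closed intervals. For an integer $L\ge1$ and $F$ on $\mathbb T$, put
$$J_j=\Big[\frac jL,\frac{j+1}L\Big],\qquad\|F\|_{r,L}=\Big(\sum_{j=0}^{L-1}\|F\|_{r;J_j}^r\Big)^{1/r}.$$
These norms decrease with $r$. They are lower semicontinuous under pointwise convergence, so the triangle inequality applies to pointwise convergent series. We have
$$V^r(F)\lesssim\|F\|_{r,L}\lesssim L^{1/r}\|F\|_{L^r}+V^r(F),\qquad\|e(h\,\cdot)F\|_{r,L}\lesssim\|F\|_{r,L}\quad(|h|\le L).\tag2$$
For the first inequality, bound increments between different $J_j$ by suprema; each $J_j$ is used at most twice. The second follows from $\sup_J|F|\le\inf_J|F|+V^r(F;J)$. The third holds because $V^1(e(h\,\cdot);J_j)\le2\pi$.

Let $S_N$ denote the Fourier partial sum over $|n|\le N$.

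**Lemma 1.** *Let $1<r<\infty$ and $N\ge1$.*

*(a) A trigonometric polynomial $P$ of degree at most $N$ satisfies $V^r(P)\lesssim N^{1/r}\|P\|_{L^r}$. If $r\ge2$ and $L\le N$, then $\|P\|_{r,L}\lesssim N^{1/r}\|\hat P\|_{\ell^{r'}}$.*

*(b) For $F$ on $\mathbb T$, we have $N^{1/r}\|F-S_NF\|_{L^r}+V^r(S_NF)\lesssim V^r(F)$.*

*Proof.* (a) If $|J|=1/N$, then $\|P\|_{r;J}\le N\int_J|P|+2\int_J|P'|$. Apply Hölder's inequality, sum $r$-th powers, and use Bernstein's inequality and (2). The second claim follows from (2) and Hausdorff–Young.

(b) For $0<t\le1/2$,
$$\|F(\cdot+t)-F\|_{L^r}^r\le\int_0^t\sum_{0\le j\le1/t}|F(u+(j+1)t)-F(u+jt)|^r\,du\lesssim t\,V^r(F)^r.$$
Let $G$ be the $N$-th Fejér mean of $F$. The Fejér kernel is $O(\min(N,N^{-1}t^{-2}))$, so $\|F-G\|_{L^r}\lesssim N^{-1/r}V^r(F)$. By convexity, $V^r(G)\lesssim V^r(F)$. Now write $S_NF=G+S_N(F-G)$, and use M. Riesz's theorem and (a). ∎

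Part (a) of the next lemma is the step decomposition of Coifman, Rubio de Francia and Semmes [CRS]. A step may be a single point.

**Lemma 2.** *Let $J$ be a compact interval, $1\le s<\infty$, and $\|F\|_{s;J}<\infty$.*

*(a) We have $F=\sum_{m\ge0}F_m$ uniformly on $J$, where $F_m$ is a step function with at most $2^m$ steps and $\sup\|F_m\|\le2\cdot2^{-m/s}\|F\|_{s;J}$.*

*(b) If $F$ takes values in $L^t(H)$, where $H$ is a finite probability space and $s<t<\infty$, then*
$$\big\|\,\|F(\cdot)(h)\|_{t;J}\big\|_{L^t_h}\lesssim\|F\|_{s;J}.$$

*Proof.* (a) Let $J=[a,b]$. We may assume $V=V^s(F;J)>0$. The function $v(\lambda)=V^s(F;[a,\lambda])^s/V^s$ is nondecreasing, and
$$\|F(\lambda)-F(\lambda')\|\le V|v(\lambda)-v(\lambda')|^{1/s}.$$
Pull back the partition of $[0,1]$ into $2^m$ dyadic intervals under $v$. On each resulting interval, let $G_m$ equal one value of $F$ there. Take $F_0=G_0$ and $F_m=G_m-G_{m-1}$.

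(b) A scalar step function with successive values $b_i$ has $\|\cdot\|_{t;J}\le3\|b\|_{\ell^t}$. By Fubini, $F_m$ therefore contributes $O(2^{m/t-m/s}\|F\|_{s;J})$. Sum over $m$. ∎

## 3. The key inequality

In this section $X\lessapprox Y$ means $X\lesssim(\log2Q)^CY$, where $C$ depends only on the exponents. The set $\mathcal F_Q$ has at most $Q^2$ elements and is $Q^{-2}$-separated. For $v\in\mathbb C^{\mathcal F_Q}$ put
$$Ev(h)=\frac1Q\sum_{\theta\in\mathcal F_Q}v_\theta e(\theta h).$$
We first record a standard divisor-sum estimate.

**Lemma 3.** *If $2\le t<\infty$, $1\le\sigma\le\infty$ and $|I|\ge Q^{2t+4}$, then $\langle Ev\rangle_{I,t}\lessapprox Q^{-1/\sigma}\|v\|_{\ell^\sigma}$.*

*Proof.* The case $\sigma=1$ is trivial, so by interpolation it suffices to treat $\sigma=\infty$. Assume $\|v\|_\infty\le1$. Take an even integer $m\in[t,t+2]$ and expand $|Ev|^m$.

A nonzero frequency in the expansion is at distance at least $Q^{-m}$ from $\mathbb Z$. So these frequencies contribute at most $Q^{-m}Q^{2m}Q^m/|I|\le1$ to the average over $I$.

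The number of tuples with zero frequency is at most the mean, over a full period, of
$$\Big|\sum_{q\le Q}\sum_{a=1}^qe(ah/q)\Big|^m=\Big(\sum_{q\le Q,\ q\mid h}q\Big)^m.$$
With $\tau$ the divisor function, this mean is at most
$$Q^m\sum_{q_1,\dots,q_m\le Q}\frac1{\operatorname{lcm}(q_1,\dots,q_m)}\le Q^m\sum_{d\le Q^m}\frac{\tau(d)^m}d\lessapprox Q^m.\qquad∎$$

Given coefficients with $|c_\theta|\le1/Q$, define
$$A_hF(\lambda)=\sum_{\theta\in\mathcal F_Q}c_\theta e(\theta h)F(\lambda+\theta).$$
Norms in $h$ refer to the uniform probability measure on $[-L,L]\cap\mathbb Z$.

**Proposition 4.** *Let $2<s<r<\infty$ and $1\le\kappa<\infty$. There are $\delta>0$ and an integer $B$ such that, for all $Q\ge2$, $L\ge Q^B$ and $F:\mathbb T\to\mathbb C$,*
$$\big\|\,\|A_hF\|_{r,L}\big\|_{L^\kappa_h}\lesssim Q^{-\delta}\|F\|_{s,L}.$$

*Proof.* We take $B\ge2$ large enough for the two applications of Lemma 3 below.

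**Step 1: a power saving.** We claim that for $2\le\sigma<\infty$,
$$\big\|\,\|A_hF\|_{4\sigma,L}\big\|_{L^{4\sigma}_h}\lessapprox Q^{-1/(2\sigma)}\|F\|_{\sigma,L}.\tag3$$
Normalize $\|F\|_{\sigma,L}=1$ and put $a_j=(\sum_\theta\|F\|_{\sigma;J_j+\theta}^\sigma)^{1/\sigma}$. Each $J_j+\theta$ is covered by two adjacent grid intervals. Since the $\theta$ are $1/L$-separated, $a_j\lesssim1$. Summing first in $j$ gives $\sum_ja_j^\sigma\lesssim Q^2$. Hence $\sum_ja_j^{4\sigma}\lesssim Q^2$.

The path $\lambda\mapsto(Qc_\theta F(\lambda+\theta))_\theta\in\ell^\sigma$ has $\|\cdot\|_{\sigma;J_j}\le2a_j$. Its image under $E$ is $A_hF(\lambda)$. Lemma 3 and Lemma 2(b), with $t=4\sigma$, give
$$\big\|\,\|A_hF\|_{4\sigma;J_j}\big\|_{L^{4\sigma}_h}\lessapprox Q^{-1/\sigma}a_j.$$
Taking the $\ell^{4\sigma}$ norm in $j$ proves (3).

**Step 2: a bound uniform in $h$.** We claim that for $2<\rho<\infty$,
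$$\sup_h\|A_hF\|_{\rho,L}\lessapprox\|F\|_{2,L}.\tag4$$
Let $d=\lceil L/20\rceil$ and $\Phi(\lambda)=2|d^{-1}\sum_{n=0}^{d-1}e(n\lambda)|^2$. Then $\Phi\ge0$ everywhere and $\Phi\ge1$ on $[-2/L,2/L]$. Also $\Phi$ has degree at most $L$, and $|\hat\Phi|\lesssim1/L$. Put
$$P(\lambda)=\sum_{i=0}^{L-1}\|F\|_{2;J_i}\Phi(\lambda-i/L),\qquad\tilde P(\lambda)=\frac1Q\sum_\theta P(\lambda+\theta).$$
Plancherel on $\mathbb Z/L\mathbb Z$ gives $\|\hat P\|_{\ell^2}\lesssim L^{-1/2}\|F\|_{2,L}$.

For $\lambda\in J_j$, covering $J_j+\theta$ by two grid intervals shows that $\|F\|_{2;J_j+\theta}\le P(\lambda+\theta)$. By the triangle inequality, $\|A_hF\|_{\rho;J_j}\le\tilde P(\lambda)$ for every $\lambda\in J_j$. Thus $\|A_hF\|_{\rho,L}\le L^{1/\rho}\|\tilde P\|_{L^\rho}$.

The Fourier coefficients of $\tilde P$ are $\hat P(n)E\mathbf 1(n)$. Let $1/t=1/2-1/\rho$. Hausdorff–Young, Hölder and Lemma 3 give
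$$\|\tilde P\|_{L^\rho}\le\|\hat P\|_{\ell^2}\|E\mathbf 1\|_{\ell^t([-L,L])}\lessapprox L^{-1/2+1/t}\|F\|_{2,L}=L^{-1/\rho}\|F\|_{2,L}.$$
This proves (4).

**Step 3: interpolation.** Fix $s<s_1<r$. For $\sigma>s_1$ and $\rho>2$, define $\vartheta\in(0,1)$ and $r_1$ by
$$\frac1{s_1}=\frac\vartheta\sigma+\frac{1-\vartheta}2,\qquad\frac1{r_1}=\frac\vartheta{4\sigma}+\frac{1-\vartheta}\rho.$$
As $\sigma\to\infty$ and $\rho\to2$, we have $r_1\to s_1$. Fix $\sigma,\rho$ such that $r_1\le r$ and $4\sigma\ge\kappa$.

Consider any finite partition of $[0,1)$ into intervals that refines the half-open grid of mesh $1/L$. Let $F_b$ be the periodic step function with values $b=(b_i)$ on this partition. Then $\|F_b\|_{t,L}\lesssim\|b\|_{\ell^t}$ for every $t$, uniformly in the partition.

For each $h$ and $j$, fix finitely many increasing points $\lambda_{h,j,i}\in J_j$, $i\ge0$. Consider the linear map sending $b$ to the array with entries
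$$A_hF_b(\lambda_{h,j,0})\qquad\text{and}\qquad A_hF_b(\lambda_{h,j,i})-A_hF_b(\lambda_{h,j,i-1})\quad(i\ge1).$$
By (3), its norm from $\ell^\sigma$ to $L^{4\sigma}_h(\ell^{4\sigma}_{j,i})$ is $\lessapprox Q^{-1/(2\sigma)}$. By (4), its norm from $\ell^2$ to $L^\infty_h(\ell^\rho_{j,i})$ is $\lessapprox1$. By the Riesz–Thorin theorem for mixed norms [BP], its norm from $\ell^{s_1}$ to $L^{4\sigma/\vartheta}_h(\ell^{r_1}_{j,i})$ is $\lessapprox Q^{-\vartheta/(2\sigma)}$.

For each $h$, the supremum of the inner norm over the choices of points is comparable to $\|A_hF_b\|_{r_1,L}$. Therefore, with $\delta=\vartheta/(4\sigma)$,
$$\big\|\,\|A_hF_b\|_{r,L}\big\|_{L^\kappa_h}\lesssim Q^{-\delta}\|b\|_{\ell^{s_1}}.$$
Finally, apply Lemma 2(a) on each grid interval. This writes $F=\sum_mF_{b^{(m)}}$, with partitions depending on $m$ and
$$\|b^{(m)}\|_{\ell^{s_1}}\lesssim2^{m/s_1-m/s}\|F\|_{s,L}.$$
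Summing over $m$ finishes the proof. ∎

## 4. Major and minor arcs

**Proposition 5.** *Let $2<s<r<\infty$, $s'<p<\infty$ and $1\le\kappa<\infty$. There are $\delta>0$ and integers $B,B'$ with the following property. Let $Q\ge2$, $L=Q^B$, $N\ge Q^{B'}$, and*
$$W(n)=1_{|n|>N}\sum_{\theta\in\mathcal F_Q}c_\theta e(\theta n),\qquad|c_\theta|\le1/Q.$$
*Then, for every $x$,*
$$\langle\mathcal V^r_Wf\rangle_{[x-L,x+L],\kappa}\lesssim Q^{-\delta}\big(\mathcal V_1^sf(x)+M_pf(x)\big).$$

*Proof.* Take $B$ and $\delta\le1$ from Proposition 4. Put $\gamma=1/r'-1/p\in(0,1)$ and take $B'\ge B+2/\gamma$. In particular $N\ge2L$.

Let $K(n)=1_{|n|>N}/n$ and
$$F(\lambda)=\sum_nf(x-n)K(n)e(n\lambda).$$
Since $F=(1-S_N)C_1f(x,\cdot)$, Lemma 1(b) and (2) give $\|F\|_{s,L}\lesssim\mathcal V_1^sf(x)$.

For $|h|\le L$, replacing $n$ by $n+h$ gives
$$C_Wf(x+h,\lambda)=e(h\lambda)\big(A_hF(\lambda)+Z_h(\lambda)\big),$$
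where
$$Z_h(\lambda)=\sum_nf(x-n)\Big(\sum_\theta c_\theta e(\theta(n+h))\Big)\big(K(n+h)-K(n)\big)e(n\lambda).$$
By (2), $\mathcal V_W^rf(x+h)\lesssim\|A_hF\|_{r,L}+\|Z_h\|_{r,L}$. Proposition 4 handles the first term.

In $Z_h$, the sum over $\theta$ has modulus at most $Q$. The difference $K(n+h)-K(n)$ vanishes for $|n|\le N/2$, and elsewhere it is
$$O\big(L/n^2+N^{-1}1_{||n|-N|\le L}\big).$$
Split the sum into shells $X/2<|n|\le X$, where $X=2^iN$ and $i\ge0$. On each shell apply Lemma 1(a), and then Hölder with exponents $p$ and $1/\gamma$. Since $1/r+1/p=1-\gamma$,
$$\|Z_h\|_{r,L}\lesssim Q\,M_pf(x)\sum_XX^{1-\gamma}\Big(LX^{\gamma-2}+1_{X\le2N}\frac{L^\gamma}N\Big)\lesssim Q\Big(\frac LN\Big)^\gamma M_pf(x).$$
By the choice of $B'$, we have $Q(L/N)^\gamma\le Q^{-1}$. ∎

**Lemma 6.** *Let $u_k$ satisfy (H2) and (H3), and put $\tilde u_k=u_k1_{|n|>2^{k-1}}$. Let $2<r<\infty$, $r'<p<\infty$ and $1\le\kappa<\infty$. Then every interval $I$ of length $2^k$ satisfies*
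$$\langle\mathcal V^r_{\tilde u_k}f\rangle_{I,\kappa}\lesssim k^{-2}\langle f\rangle_{3I,p}.$$

*Proof.* Write $X=2^k$. We may assume that $f$ is supported in $3I$. Choose $2<s<r$ and $p_0$ with $s'<p_0<p$. Lemma 1(a), Hölder and (H3) give, for $x\in I$,
$$\mathcal V^s_{\tilde u_k}f(x)\lesssim X^{-1/s'}\|f(x-\cdot)u_k\|_{\ell^{s'}}\lesssim k^C\langle f\rangle_{3I,p_0}.\tag5$$

Next put $\mathcal Af(x)=\sup_\lambda|X^{-1}\sum_nf(x-n)u_k(n)e(n\lambda)|$. Expanding the square gives
$$(\mathcal Af)^2\le X^{-2}\sum_{|h|\le2X}|\Delta_hu_k*\Delta_{-h}f|.$$
By Hausdorff–Young, $\|\widehat{\Delta_{-h}f}\|_{L^4}\lesssim X^{3/4}\|f\|_\infty^2$. Plancherel and Hölder then give
$$\|(\mathcal Af)^2\|_{\ell^2}\lesssim X^{-5/4}\|f\|_\infty^2\sum_{|h|\le2X}\|\widehat{\Delta_hu_k}\|_{L^4}\lesssim X^{-1/2}\|u_k\|_{U^3}^2\|f\|_\infty^2.$$
So (H2) yields $\langle\mathcal Af\rangle_{I,4}\lesssim_Ak^{-A}\|f\|_\infty$.

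By summation by parts, the Fourier transform of $1_{X/2<|n|\le X}/n$ is $O(\min(1,1/(X\|\xi\|)))$, where $\|\xi\|$ is the distance to $\mathbb Z$. Its $L^1$ norm is therefore $O(k/X)$. Fourier inversion gives $\sup_\lambda|C_{\tilde u_k}f|\lesssim k\mathcal Af$. Hence, with $V^\infty$ denoting the diameter,
$$\langle\mathcal V^\infty_{\tilde u_k}f\rangle_{I,4}\lesssim_Ak^{-A}\|f\|_\infty\qquad\text{for every }A.\tag6$$

Normalize $\langle f\rangle_{3I,p}=1$ and split $f=f_1+f_2$, where $f_2=f1_{|f|>k^D}$. Then $\langle f_2\rangle_{3I,p_0}\le k^{-D(p/p_0-1)}$. So (5) handles $f_2$ once $D$ is fixed large enough.

For $f_1$, let $\eta=\min(1-s/r,4/\kappa)$ and use $V^r\le(V^s)^{1-\eta}(V^\infty)^\eta$. By (5) and (6),
$$\langle\mathcal V^r_{\tilde u_k}f_1\rangle_{I,\kappa}\lesssim_Ak^{C+\eta(D-A)}.$$
Take $A$ large. ∎

## 5. The upper bounds

**Lemma 7.** *If $2<s<\infty$ and $p>s'$, then $\sum_x|g|\,(\mathcal V_1^sf+M_pf)\lesssim\mathcal B_{p,1}(f,g)$. In particular, $\mathcal V_1^s$ is bounded on $\ell^2$.*

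*Proof.* For $M_p$, this is the classical sparse bound for the maximal function; see [LN].

For $\mathcal V_1^s$ we transfer Input I. Fix a smooth $\chi\ge0$ supported in $[-\frac1{10},\frac1{10}]$ with integral one. Then $\hat\chi$ has no zero on $[0,1]$. Put $\varphi=\sum_nf(n)\chi(\cdot-n)$ and $\psi=\sum_n|g(n)|\chi(\cdot-n)$. We have
$$\int_0^\lambda\hat f(\xi)e(x\xi)\,d\xi=\lambda f(x)+\frac{C_1f(x,\lambda)-C_1f(x,0)}{2\pi i}.$$
For $|y-x|\le1/2$, the integrand equals $\hat\varphi(\xi)e(y\xi)m(\xi)$, where $m(\xi)=e((x-y)\xi)/\hat\chi(\xi)$ is uniformly bounded in $C^1[0,1]$. Write $m(\xi)=m(0)+\int_0^1m'(t)1_{t\le\xi}\,dt$. Minkowski's inequality gives
$$\mathcal V_1^sf(x)\lesssim|f(x)|+\mathcal W^s\varphi(y).$$
Hence $\sum|g|\mathcal V_1^sf\lesssim\sum|fg|+\int\psi\,\mathcal W^s\varphi$.

For a real interval $J$, let $I$ be the set of integers nearest to points of $J$. Then $\langle\varphi\rangle_{J,p}\lesssim\langle f\rangle_{I,p}$ and $\langle\psi\rangle_{J,1}\lesssim\langle g\rangle_{I,1}$. Input I now gives the sparse bound. Taking $p<2$ and using $\mathcal B_{p,1}(f,g)\le\sum M_pf\,M_1g$ gives the $\ell^2$ bound. ∎

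### Proof of Theorem C

Choose $2<s<r$ and $p_0$ with $s'<p_0<p$.

For $Q$ a power of two, let $k(Q)$ be the least $k$ with $R_k\ge Q$; omit $Q$ if there is none. Set $N_Q=2^{k(Q)-1}$ and
$$W_Q(n)=1_{|n|>N_Q}\sum_{\theta\in\mathcal F_Q\setminus\mathcal F_{Q/2}}c(\theta)e(\theta n),\qquad\mathcal F_{1/2}=\emptyset.$$
For $|n|\ge2$ we have the exact decomposition
$$w(n)=\sum_{k\ge1}\tilde u_k(n)+\sum_QW_Q(n).$$
The terms $n=\pm1$ contribute $O(M_1f)$, which Lemma 7 covers.

*Minor arcs.* Partition $\mathbb Z$ into intervals $I$ of length $2^k$. Hölder and Lemma 6 with $\kappa=q'$ give
$$\sum|g|\,\mathcal V^r_{\tilde u_k}f\lesssim k^{-2}\sum_I|I|\langle f\rangle_{3I,p}\langle g\rangle_{3I,q}\le k^{-2}\mathcal B_{p,q}(f,g).$$
This is summable in $k$.

*Major arcs.* Take $\delta,B,B'$ from Proposition 5 for the exponents $s,r,p_0$ and $\kappa=q'$. Since $\log R_k=o(k)$, we have $Q\ge2$ and $N_Q\ge Q^{B'}$ for all but finitely many $Q$.

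For each exceptional $Q$, the function $C_{W_Q}f(x,\cdot)$ is a fixed finite combination of translates of $(1-S_{N_Q})C_1f(x,\cdot)$. So $\mathcal V^r_{W_Q}f\lesssim\mathcal V_1^sf$ by Lemma 1(b), and Lemma 7 applies.

For any other $Q$, partition $\mathbb Z$ into intervals $P$ of length $L=Q^B$, and put $g^\sharp=\sum_P\langle g\rangle_{P,q}1_P$. By (H1), the coefficients of $W_Q$ are $O(Q^{\delta/2-1})$. Proposition 5 gives
$$\langle\mathcal V^r_{W_Q}f\rangle_{P,q'}\lesssim Q^{-\delta/2}\min_P\,(\mathcal V_1^sf+M_{p_0}f).$$
By Hölder on each $P$ and Lemma 7,
$$\sum|g|\,\mathcal V^r_{W_Q}f\lesssim Q^{-\delta/2}\sum g^\sharp\,(\mathcal V_1^sf+M_{p_0}f)\lesssim Q^{-\delta/2}\mathcal B_{p_0,1}(f,g^\sharp).$$
To sum over $Q$, it remains to show that $\mathcal B_{p_0,1}(f,g^\sharp)\lesssim\mathcal B_{p,q}(f,g)$ uniformly in $L$.

If $|I|\ge L$, then $\langle f\rangle_{I,p_0}\langle g^\sharp\rangle_{I,1}\lesssim\langle f\rangle_{3I,p}\langle g\rangle_{3I,q}$, which is acceptable. If $|I|<L$ and $x\in I\cap P$, then $I\subset3P$, so
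$$\langle f\rangle_{I,p_0}\langle g^\sharp\rangle_{I,1}\lesssim M_{p_0}(f1_{3P})(x)\,\langle g\rangle_{3P,q}.$$
Since $M_{p_0}$ is bounded on $\ell^p$, the sum of the right side over $x\in P$ is $O(|P|\langle f\rangle_{3P,p}\langle g\rangle_{3P,q})$. Summing over $P$ completes the proof of (1) for regular $w$.

*The primes.* Take $c$ and $R_k$ from Input II with $N=2^k$. The bound $\phi(q)\gtrsim q/\log2q$ gives (H1). Since $c$ is even, so is $u_k$. Thus (H2) follows from Input II and the triangle inequality for $U^3$.

For (H3), fix $t\ge2$ and let $k$ be large. The model consists of $O(k)$ dyadic blocks of denominators. By Lemma 3 with $\sigma=\infty$, each block has $L^t$ average at most $k^{O_t(1)}$ on $[-2^k,2^k]$. Also $\Lambda(|n|)\le k$ there. ∎

### The positive parts of Theorems A and B

Theorem C gives (1). Let $r'<p<\infty$ and $\omega\in A_{p/r'}$. By openness of the Muckenhoupt classes, there are $p_0\in(r',p)$ and $q\in(1,p')$ with $\omega\in A_{p/p_0}$ and $\omega^{1-p'}\in A_{p'/q}$. By Muckenhoupt's maximal theorem,
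$$\mathcal B_{p_0,q}(f,g)\le\sum M_{p_0}f\,M_qg\lesssim\|f\|_{\ell^p(\omega)}\|g\|_{\ell^{p'}(\omega^{1-p'})}.$$
Duality bounds $\mathcal V^r_{\mathbb P}$ on $\ell^p(\omega)$. The case $\omega=1$ is the sufficiency in Theorem A.

Lemma 1(b) gives the pointwise bound
$$\sup_NV^r\big(S_NC_wf(x,\cdot)\big)\lesssim\mathcal V_w^rf(x),\tag7$$
which handles the truncations. Finally, $C_wf(x,\cdot)$ has mean zero, so $\mathcal C_{\mathbb P}f\le\mathcal V^r_{\mathbb P}f$ for every $r$. Every $\omega\in A_p$ lies in $A_{p/r'}$ for large $r$. ∎

## 6. Necessity

Let $\mathbb P_N$ be the set of primes in $(N,2N]$, so that $|\mathbb P_N|\approx N/\log N$. Since $V^r(e(n\,\cdot))\ge|n|^{1/r}$,
$$\mathcal V^r_{\mathbb P}\delta_0\gtrsim N^{-1/r'}\log N\quad\text{on }\mathbb P_N.\tag8$$

*The range $p\le r'$.* By (8), $\|\mathcal V^r_{\mathbb P}\delta_0\|_{\ell^{p,\infty}}\gtrsim N^{1/p-1/r'}(\log N)^{1-1/p}$, which tends to infinity. So even restricted weak type fails.

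*The exponent $p=\infty$.* Taking $\lambda=0$ gives $\mathcal V^r_{\mathbb P}1_{[1,N]}(0)\ge\sum_{n\le N}\Lambda(n)/n\to\infty$.

*The range $r\le2$.* It suffices to treat $r=2$ and $2<p<\infty$. Let $\varphi\in C_c^\infty(\mathbb R)$ and $f_N(n)=\varphi(n/N)$. Pairing $n$ with $-n$ removes the singularity of the kernel. The prime number theorem then gives, for all real $y$ and $\xi$,
$$C_{\Lambda(|\cdot|)}f_N(\lfloor Ny\rfloor,\xi/N)\to\int_0^\infty\frac{\varphi(y-t)e(\xi t)-\varphi(y+t)e(-\xi t)}t\,dt.$$
The limit equals $\pi i\int\operatorname{sgn}(\xi-\eta)\hat\varphi(\eta)e(y\eta)\,d\eta$. By Fatou's lemma, an $\ell^p$ bound for $\mathcal V^2_{\mathbb P}$ would bound $\mathcal W^2$ on $L^p(\mathbb R)$. This is false [OSTTW, §2]. Theorem A is proved.

*The sparse range.* Suppose (1) holds with $1/p+1/q>1$. An interval containing $x$, $0$ and a point of $\mathbb P_N$ has length at least $\max(N,|x|)$.

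Take $f=\delta_0$ and $g=1_{\mathbb P_N}$. By (8), $N^{1/r}\lesssim N^{1-1/p}(\log N)^{-1/q}$, so $p>r'$. Now take $f=1_{\mathbb P_N}$ and $g=\delta_0$. Evaluating at $\lambda=0$ gives $1\lesssim N^{1-1/q}(\log N)^{-1/p}$, so $q>1$. Theorem B is proved. ∎

## 7. Return times

We use Calderón's transference principle [Ca] and three further classical results.

- **Bourgain** [B, §4]. If $\mathcal N_k$ is the $2^{-k}$-neighbourhood of a fixed set of at most $D$ points of $\mathbb T$, where $D\ge2$, then $\|\sup_k|(1_{\mathcal N_k}\hat g)^\vee|\|_{\ell^2}\lesssim(\log D)^2\|g\|_{\ell^2}$.
- **Rubio de Francia** [R]. The square function of the Fourier projections to any disjoint intervals of $\mathbb Z$ is uniformly bounded on $L^t(\mathbb T)$, for $2\le t<\infty$.
- **Cotlar** [Co]. In an invertible measure-preserving system, $\sum_{0<|n|\le N}g(T^ny)/n$ converges almost everywhere for $g\in L^2$.

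For $F$ on $\mathbb T$, put $H_N^Fg(y)=\sum_{0<|n|\le N}\hat F(n)g(y+n)$. Its Fourier multiplier is $S_NF-\hat F(0)$.

**Lemma 8.** *Let $D\ge2$ and $F=\sum_Jb_J1_J$, where $|b_J|\le1$ and $J$ runs over at most $D$ disjoint subintervals of $[0,1]$. For every $\epsilon>0$,*
$$\big\|\sup_N|H_N^Fg|\big\|_{\ell^2}\lesssim_\epsilon D^{1/4+\epsilon}\|g\|_{\ell^2}.$$

*Proof.* Normalize $\|g\|_{\ell^2}=1$ and discard intervals of length zero. If $J$ has endpoints $\alpha_J<\beta_J$, then
$$\widehat{1_J}(n)=\frac{e(-n\alpha_J)-e(-n\beta_J)}{2\pi in}.\tag9$$
For $0\le l\le k$, let $\mathcal P_{k,l}$ be the partition of $(2^k,2^{k+1}]\cap\mathbb Z$ into $2^l$ equal intervals. Put $F_P(\xi)=\sum_{|n|\in P}\hat F(n)e(n\xi)$.

Each initial segment $(2^k,N]$ is a disjoint union of at most one interval from each $\mathcal P_{k,l}$. Plancherel thus gives the Rademacher–Menshov bound, for any set $\mathcal K$ of scales:
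$$\Big\|\sup_{k\in\mathcal K}\sup_{2^k\le N<2^{k+1}}|H^F_Ng-H^F_{2^k}g|\Big\|_{\ell^2}\le\sum_{l\ge0}\sup_\xi\Big(\sum_{k\in\mathcal K,\,k\ge l}\ \sum_{P\in\mathcal P_{k,l}}|F_P(\xi)|^2\Big)^{1/2}.\tag{10}$$
We prove three estimates, each of which applies to any subfamily of the intervals.

**(i) Few intervals.** If $F$ has at most $d$ intervals and $s>2$, then (9), Hölder and (7) give the pointwise bound
$$\sup_N|H_N^Fg|\lesssim d^{1/s'}\mathcal V_1^sg.$$

**(ii) One scale.** For each $k$, we claim that $\|\sup_{2^k\le N<2^{k+1}}|H_N^Fg|\|_{\ell^2}\lesssim D^\epsilon$.

Let $t\ge2$. Since $V^t(F)\lesssim D^{1/t}$, Lemma 1(b) shows that the multiplier of $H^F_{2^k}$ is $O(D^{1/t})$.

Put $G_l=(\sum_{P\in\mathcal P_{k,l}}|F_P|^2)^{1/2}$. By (9), $G_l\lesssim D2^{-l/2}$. For a second bound, apply Nikolskii's inequality to $\sum_Pa_PF_P$ for unit vectors $a\in\ell^2$. Then use Rubio de Francia's inequality and Lemma 1(b):
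$$\|G_l\|_\infty\lesssim2^{k/t}\|G_l\|_{L^t}\lesssim2^{k/t}\|F-S_{2^k}F\|_{L^t}\lesssim D^{1/t}.$$
So the right side of (10) is $O(D^{1/t}\log D)$. Take $t$ large.

**(iii) Long intervals.** If every $|J|\ge D^42^{-k_0}$, we claim that $\|\sup_{N\ge2^{k_0}}|H_N^Fg|\|_{\ell^2}\lesssim(\log D)^2$.

Put $m_N(\xi)=\sum_{n>N}\sin(2\pi n\xi)/(\pi n)$. By (9), almost everywhere,
$$(F-S_NF)(\xi)=\sum_Jb_J\big(m_N(\xi-\alpha_J)-m_N(\xi-\beta_J)\big).$$
We have $|m_0|\le1$ and $|m_N(\xi)|\lesssim1/(N\|\xi\|)$. For $N<N'$ we also have
$$|m_N(\xi)-m_{N'}(\xi)|\lesssim(N'-N)\min(\|\xi\|,1/N).$$
With $\zeta(z)=\min(z,1/z)^{1/4}$, it follows that
$$|m_{2^k}(\xi)-m_0(\xi)1_{\|\xi\|\le2^{-k}}|\lesssim\zeta(2^k\|\xi\|),$$
$$|m_N(\xi)-m_{N'}(\xi)|\lesssim2^{-3l/4}\zeta(2^k\|\xi\|)\qquad\text{for }(N,N']\in\mathcal P_{k,l}.$$

Let $\Psi_k(\xi)=\sum_J[\zeta(2^k\|\xi-\alpha_J\|)+\zeta(2^k\|\xi-\beta_J\|)]$. The $\alpha_J$ are $D^42^{-k_0}$-separated in $\mathbb T$, and so are the $\beta_J$. In $\sum_{k\ge k_0}\Psi_k(\xi)$, the nearest point of each family contributes $O(1)$, and every other point contributes $O(1/D)$. Hence $\sum_{k\ge k_0}\Psi_k\lesssim1$.

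Since $|F_P|\lesssim2^{-3l/4}\Psi_k$, the right side of (10) for $\mathcal K=[k_0,\infty)$ is $O(\sum_l2^{-l/4})=O(1)$.

It remains to treat $N=2^k$. Let $\mathcal N_k^\alpha$ be the $2^{-k}$-neighbourhood of $\{\alpha_J\}$, and put
$$G^\alpha(\xi)=\sum_Jb_Jm_0(\xi-\alpha_J)1_{\|\xi-\alpha_J\|\le2^{-k_0}}.$$
Define $\mathcal N_k^\beta$ and $G^\beta$ in the same way. By separation, $|G^\alpha|,|G^\beta|\le1$, and for $k\ge k_0$,
$$S_{2^k}F=F-G^\alpha1_{\mathcal N_k^\alpha}+G^\beta1_{\mathcal N_k^\beta}+O(\Psi_k).$$
The first term is a fixed bounded multiplier. Bourgain's lemma handles the next two. For the error, bound the supremum by a square function and use Plancherel with $\sum_{k\ge k_0}\Psi_k^2\lesssim1$. This proves (iii).

**Combining the estimates.** Call $J$ *active* at $k$ if $D^{-1}<2^k|J|<D^4$, and let $a_k$ count the intervals active at $k$. Then $\sum_ka_k\lesssim D\log D$.

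Partition the scales $k\ge0$ into blocks by alternately taking a maximal, possibly empty, run with $\sum a_k\le\sqrt D$ and then one single scale. Each such pair has total greater than $\sqrt D$. So there are $O(\sqrt D\log D)$ blocks.

On a single-scale block use (ii). On a run $\mathcal K$, consider $2^k\le N<2^{k+1}$ with $k\in\mathcal K$. The intervals fall into three classes.

- At most $\sqrt D$ intervals are active somewhere in $\mathcal K$. By (i), they contribute $O(D^{1/(2s')}\mathcal V_1^sg)$.
- Some satisfy $2^k|J|\le1/D$ throughout $\mathcal K$. Their combined Fourier coefficients are at most $2^{-k}$ in modulus, so they contribute $O(M_1g)$.
- The rest satisfy $2^k|J|\ge D^4$ throughout $\mathcal K$, and (iii) applies.

The first two bounds are pointwise and do not depend on the block. Thus
$$\sup_N|H_N^Fg|\lesssim M_1g+D^{1/(2s')}\mathcal V_1^sg+\Big(\sum_{\mathcal K}\Gamma_{\mathcal K}^2\Big)^{1/2},\qquad\|\Gamma_{\mathcal K}\|_{\ell^2}\lesssim D^\epsilon,$$
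where $\Gamma_{\mathcal K}$ is the maximal function from (ii) or (iii). Take $s$ close to $2$, use Lemma 7, and rename $\epsilon$. ∎

### Proof of Theorem D

We may assume $p<\infty$. Choose $2<r<4$ with $r'<p$. Put
$$a_n(x)=\frac{\Lambda(|n|)}nf(T_1^nx),\qquad P_{N,x}(\lambda)=\sum_{0<|n|\le N}a_n(x)e(n\lambda).$$
Theorem A, (7) and Calderón transference show that $K(x)=\sup_NV^r(P_{N,x})$ lies in $L^p(X)$. Fix $x$ with $K(x)<\infty$. This condition does not involve $Y$ or $g$.

Each $P_{N,x}$ has mean zero. So Lemma 2(a) writes it as $\sum_mF_{N,m}$, where $F_{N,m}$ has at most $2^m$ steps, of height $O(K(x)2^{-m/r})$. Pass to a diagonal subsequence in $N$ along which all endpoints and values converge. We obtain step functions $F_m$ with the same bounds, and dominated convergence gives
$$a_n(x)=\sum_m\hat F_m(n)\qquad(n\ne0).$$

Now take any $(Y,T_2)$ and $g\in L^2(Y)$, and put $\Sigma_{m,N}(y)=\sum_{0<|n|\le N}\hat F_m(n)g(T_2^ny)$. For fixed $m$, (9) expresses this as a finite combination of sums
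$$\sum_{0<|n|\le N}\frac{e(-n\alpha)g(T_2^ny)}n.$$
These converge almost everywhere, by Cotlar's theorem for the function $g(y)e(t)$ and the map $(y,t)\mapsto(T_2y,t-\alpha)$ on $Y\times\mathbb T$.

Since $r<4$, Lemma 8 and transference give, for small $\epsilon$,
$$\sum_m\big\|\sup_N|\Sigma_{m,N}|\big\|_{L^2(Y)}\lesssim K(x)\|g\|_{L^2(Y)}\sum_m2^{m(1/4+\epsilon-1/r)}<\infty.$$
Dominated convergence in $m$ now shows that $\sum_m\Sigma_{m,N}(y)$ converges as $N\to\infty$, for almost every $y$. This is the series in Theorem D. ∎
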